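\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\rO}{\mathrm{O}}
\newcommand{\SP}{\mathrm{SP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eqd}{\overset{d}{=}}

\title{Exact Identification in Non-Independent Components Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the model $AY=\eps$ in $\R^d$ with independent components, Comon's theorem says exactly when $A$ is identified: at most one component may be Gaussian. For dependent components the available conditions are sufficient or generic. We give necessary and sufficient conditions for mean independent, common variance and scale elliptical models. Under mean independence, and for laws determined by their moments, $A$ is identified up to a finite set if and only if no pair of components is spherical given the others. This fails as soon as one conditioning variable is dropped. A moment tensor of order $r$ confines the candidate shocks to at most $r^2d^2$ subspaces, which for fixed $r$ can be computed in randomized polynomial time without any genericity assumption. With a common scalar variance and $d\ge3$, Comon's theorem holds verbatim under finite second moments, whereas for $d=2$ it is false. For sign symmetric components, identification up to sign and permutation fails exactly in the presence of a dihedral, icosahedral or $D_4$ symmetry.
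\end{abstract}

\noindent\emph{Keywords:} independent component analysis, identifiability, mean independence, spherical distributions, reflection groups.

\section{Introduction}

Let $Y\in\R^d$, $d\ge2$, be an observed random vector that satisfies
\begin{equation}\label{eq:model}
AY=\eps,
\end{equation}
where $A$ is invertible and the latent vector $\eps$ has mean zero and identity covariance. The covariance of $Y$ determines $A$ up to left multiplication by an orthogonal matrix. When $\eps$ has independent components, Comon (1994) settles the remaining ambiguity: $A$ is identified up to the signs and order of its rows if and only if at most one component is Gaussian. This condition is exact. It names every distribution for which the method fails.

Independence excludes shocks that share a volatility, which are common in images and in economic data (Hyv\"arinen, Hoyer and Inki, 2001; Montiel Olea, Plagborg-M{\o}ller and Qian, 2022). Mesters and Zwiernik (2024) therefore asked how far it can be relaxed. Using zero restrictions on moment and cumulant tensors, they showed that common variance, scale elliptical and mean independent models are identified under conditions such as the following: at most one $\E\eps_j^3$ vanishes, or the numbers $\sum_i\E\eps_i^2\eps_j^2$ are distinct. Ribot, Seigal and Zwiernik (2025a,b) then proved generic identification under pairwise mean independence. These conditions leave out familiar cases, such as identically distributed symmetric shocks with a common volatility, and do not say whether identification really fails there.

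In this paper we look for answers of the kind that Comon gave. We obtain them for all three models.

First, we show that mean independence is rigid. Call a direction $u$ exogenous if $u'\eps$ is mean independent of the projection of $\eps$ on $u^\perp$. For any law determined by its moments, the exogenous directions fill finitely many lines together with orthogonal subspaces on which the law is rotation invariant (Theorem~\ref{thm:mi}). Hence $A$ is identified up to a finite set if and only if no pair of components is spherical given the others. For independent components such a pair is a Gaussian pair, so this is the counterpart of Comon's exception. The conclusion cannot be improved, since every finite set of lines occurs. Nor can the hypothesis: if each component is only mean independent of any $d-2$ others, a continuum of solutions can exist without any spherical symmetry (Proposition~\ref{prop:limits}).

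Second, this rigidity is effective. The restrictions on a tensor of order $r$ are polynomial equations in $d$ unknowns, for which one would expect exponentially many solutions. We show that they always define a union of at most $r^2d^2$ subspaces, and that for fixed $r$ these can be found in randomized polynomial time (Theorem~\ref{thm:count}). Both statements hold for every tensor.

Third, in the more structured models we determine when the finite set consists of the signed permutations alone. With a common scalar volatility and $d\ge3$, Comon's condition is necessary and sufficient, with no moments beyond the second (Theorem~\ref{thm:scalar}). For $d=2$ it is not, and two Laplace shocks give a counterexample. For sign symmetric laws and reflectionally invariant tensors, the obstructions form an explicit list, given by the root systems $I_2(2m)$, $H_3$ and $D_4$ (Theorem~\ref{thm:coxeter}). The same list governs component-specific volatilities (Theorem~\ref{thm:vector}). In the scale elliptical model the only obstruction is a pair of equal scales (Theorem~\ref{thm:ell}).

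Other relaxations of independence are studied by Hyv\"arinen and Hurri (2004), Guay (2021), Garrote-L\'opez and Stephenson (2024), Jiang (2025) and, for recursive systems, Mesters, Ribot, Seigal and Zwiernik (2026). The closest exact result that we know is due to Eaton (1986): a law is spherical if and only if \emph{all} directions are exogenous. Polynomials that satisfy our restrictions along the mirrors of a reflection group are the quasi-invariants of Chalykh and Veselov (1990). Counting the invariant hyperplanes of a polynomial vector field through the linear factors of a determinant is the method of Pereira (2001) and Llibre and Medrado (2007). Their determinant can vanish identically, and the main point of Theorem~\ref{thm:count} is that it has no such exception. Further borrowed ideas are credited where they are used.

Section~\ref{sec:models} defines the models and Section~\ref{sec:notation} fixes notation. Section~\ref{sec:mi} treats mean independence. Section~\ref{sec:sp} treats identification up to sign and permutation.

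\section{Non-independent component models}\label{sec:models}

A model is a class $\cM$ of laws on $\R^d$ with mean zero and identity covariance. We write $\eps\in\cM$ when the law of $\eps$ belongs to it.

\subsection{Common variance models}

Let $\eta$ have independent components with mean zero and unit variance, and let $\tau$ be independent of $\eta$. The scalar model $\cM^{\rm sc}$ consists of the laws of
\[
\eps=\tau\eta,\qquad \tau>0,\quad \E\tau^2=1 .
\]
The vector model $\cM^{\rm vec}$ consists of the laws of the coordinatewise product
\[
\eps=\tau\odot\eta,\qquad \tau\in[0,\infty)^d,\quad \E\tau_i^2=1 .
\]
The dependence among the $\tau_i$ is arbitrary, so $\cM^{\rm vec}$ contains the factor structures of topographic ICA.

\subsection{Scale elliptical and sign symmetric models}

The scale elliptical model $\cM^{\rm ell}$ consists of the laws of $\eps=\tau\odot U$, where $U$ is uniform on the unit sphere, $\tau\in\R^d$ is independent of $U$, and $\E\tau_i^2=d$. It is contained in the sign symmetric model $\cM^{\rm refl}$, whose laws are unchanged when the sign of any one component is reversed.

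\subsection{Mean independent models}

The model $\cM^{\rm mi}$ is defined by
\[
\E(\eps_i\mid\eps_{-i})=0,\qquad i=1,\dots,d,
\]
where $\eps_{-i}$ collects the components other than $\eps_i$. It contains all the models above.

\section{Basic notation}\label{sec:notation}

If $\eps\in\cM$, then the matrices compatible with the law of $Y$ in \eqref{eq:model} are the $QA$ with $Q$ in
\[
\cG_\eps(\cM)=\{Q\in\rO(d): Q\eps\in\cM\}.
\]
This set contains the group $\SP(d)$ of signed permutation matrices.

A symmetric tensor $T$ of order $r$ corresponds to the form $f_T(x)=T(x,\dots,x)$, and $Q\bullet T$ corresponds to $f_T(Q'x)$. Let $h_r(X)$ be the moment or cumulant tensor of order $r$ of a random vector $X$, so that $h_r(QX)=Q\bullet h_r(X)$. As in Mesters and Zwiernik (2024), for a linear space $\cV$ of tensors we put $\cG_T(\cV)=\{Q\in\rO(d):Q\bullet T\in\cV\}$. The space $\cV^{\rm mi}$ consists of the tensors whose entries vanish whenever some index appears exactly once. The space $\cV^{\rm refl}\subseteq\cV^{\rm mi}$ of reflectionally invariant tensors requires this whenever some index appears an odd number of times.

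For a subspace $E\subseteq\R^d$, let $P_E$ be the orthogonal projection onto $E$, and let $\rO(E)$ be the group of orthogonal maps that fix $E^\perp$ pointwise. For a random vector $X$ with finite variance and for a form $f$, define
\begin{align*}
\cR(X)&=\{u\in\R^d:\ \E(u'X\mid P_{u^\perp}X)=0\},\\
\cR(f)&=\{u\in\R^d:\ u'\nabla f(x)=0\text{ for all }x\perp u\}.
\end{align*}
The nonzero elements of $\cR(X)$ are the \emph{exogenous directions}.

\begin{lem}\label{lem:basic}
\begin{itemize}
\item[(a)] $u\in\cR(X)$ if and only if $\E[u'X\,e^{\ii x'X}]=0$ for all $x\perp u$.
\item[(b)] If $\E|X|^r<\infty$, then $\cR(X)\subseteq\cR(f_T)$ for $T=h_r(X)$.
\item[(c)] $\cG_\eps(\cM^{\rm mi})$ consists of the orthogonal matrices whose rows lie in $\cR(\eps)$, and $\cG_T(\cV^{\rm mi})$ of those whose rows lie in $\cR(f_T)$.
\end{itemize}
\end{lem}
\begin{proof}
Part (a) is the uniqueness of Fourier transforms of signed measures. It says that the characteristic function $\phi$ satisfies $\partial_u\phi=0$ on $u^\perp$. The same then holds for $\log\phi$ near the origin, and (b) follows by comparing Taylor coefficients. For (c), note that $e_i\in\cR(f)$ if and only if no monomial of $f$ has exponent one in $x_i$, and change coordinates.
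\end{proof}

A law is \emph{determined by its moments} if they are all finite and no other law has the same moments. A sufficient condition is $\E e^{c|\eps|}<\infty$ for some $c>0$.

\section{Identification under mean independence}\label{sec:mi}

\subsection{The set of exogenous directions}

Let $\cP$ be a family of forms and put $\cR(\cP)=\bigcap_{f\in\cP}\cR(f)$. A subspace $E$ with $\dim E\ge2$ is \emph{spherical} for $\cP$ if every $f\in\cP$ is invariant under $\rO(E)$. We use the same word for a law that is invariant under $\rO(E)$. A spherical subspace contains the normal vectors of reflection symmetries, so it lies in $\cR(\cP)$, respectively in $\cR(X)$.

The following lemma is the source of rigidity. It adapts a standard argument about vector fields tangent to a generic hyperplane arrangement (see Orlik and Terao, 1992, for background).

\begin{lem}\label{lem:genpos}
Let $f$ be a form of degree $r$ and let $E$ be a subspace of dimension $k\ge2$. Suppose that $\cR(f)\cap E$ contains $m\ge r+k-1$ vectors $u_1,\dots,u_m$, any $k$ of which are linearly independent. Then $f$ is invariant under $\rO(E)$.
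\end{lem}
\begin{proof}
Fix $z\in E^\perp$ and put $v(y)=P_E\nabla f(y+z)$ for $y\in E$. The entries of $y\wedge v(y)$ are polynomials in $y$ of degree at most $r$. For $J\subseteq\{1,\dots,m\}$ with $|J|=k-j$ and $1\le j\le k$, let
\[
L_J=\{y\in E: u_i'y=0\text{ for all }i\in J\}.
\]
Then $\dim L_J=j$, and $v(L_J)\subseteq L_J$ because $u_i\in\cR(f)$.

We show by induction on $j$ that $y\wedge v(y)=0$ on each $L_J$. For $j=1$, both $y$ and $v(y)$ lie on the line $L_J$. For $j\ge2$, the spaces $L_{J\cup\{i\}}$ with $i\notin J$ are $m-k+j\ge r+1$ distinct hyperplanes of $L_J$. A polynomial of degree at most $r$ that vanishes on all of them vanishes on $L_J$.

Taking $j=k$, we find that $v(y)$ is parallel to $y$ for all nonzero $y\in E$. So $f(\cdot+z)$ is constant on the centered spheres of $E$, which are connected.
\end{proof}

\begin{thm}\label{thm:structure}
For any family $\cP$ of forms, the maximal spherical subspaces $E_1,\dots,E_m$, if any, are mutually orthogonal. The set $\cR(\cP)$ is the union of these subspaces and of finitely many lines, each of which is orthogonal to every $E_j$.
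\end{thm}
\begin{proof}
Write $\cR=\cR(\cP)$. We first note:
\begin{quote}
$(*)$ If $\dim E=k\ge2$ and $\cR\cap E$ is not covered by finitely many proper subspaces of $E$, then $E$ is spherical.
\end{quote}
Indeed, choose $u_1,u_2,\dots$ in $\cR\cap E$, each outside all spans of at most $k-1$ of its predecessors, and apply Lemma~\ref{lem:genpos} to every $f\in\cP$.

Let $E$ be a maximal spherical subspace, and suppose that $u\in\cR$ lies in neither $E$ nor $E^\perp$. The $\rO(E)$-orbit of $u$ lies in $\cR$. It is a sphere of positive radius and dimension in the affine space $u+E$. A proper subspace of $E+\R u$ meets $u+E$ in a proper affine subspace, and so it meets this sphere in a null set. By $(*)$, $E+\R u$ is spherical, which contradicts maximality. Hence
\begin{equation}\label{eq:split}
\cR\subseteq E\cup E^\perp .
\end{equation}
In particular any other maximal spherical subspace is contained in $E^\perp$.

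Finally, suppose that infinitely many lines of $\cR$ lie outside $E_1\cup\dots\cup E_m$. Let $E$ be a subspace of minimal dimension that contains infinitely many of them. Each proper subspace of $E$ contains only finitely many, so $E$ is spherical by $(*)$. Then $E$ lies in some $E_j$, a contradiction.
\end{proof}

We call $(\eps_i,\eps_j)$, $i\ne j$, a \emph{spherical pair} if the plane spanned by $e_i$ and $e_j$ is spherical for the law of $\eps$. Equivalently, the conditional law of the pair given the other components is rotation invariant.

\begin{thm}\label{thm:mi}
Consider the model \eqref{eq:model} and suppose that the law of $\eps$ is determined by its moments. Let $E_1,\dots,E_m$ be its maximal spherical subspaces.
\begin{itemize}
\item[(a)] The $E_j$ are mutually orthogonal, and $\cR(\eps)$ is the union of the $E_j$ and of finitely many lines orthogonal to them.
\item[(b)] If $\eps\in\cM^{\rm mi}$, then each $E_j$ is a coordinate subspace, and $\cG_\eps(\cM^{\rm mi})$ is a finite union of cosets of $\rO(E_1)\times\dots\times\rO(E_m)$. In particular, $A$ is identified up to a finite set if and only if $\eps$ has no spherical pair.
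\end{itemize}
\end{thm}
\begin{proof}
Let $\cP$ consist of the forms $\E(x'\eps)^r$, $r\ge1$. An orthogonal map that preserves these forms preserves all moments, and hence the law. So $\cP$ and the law have the same spherical subspaces, and $\bigcup_jE_j\subseteq\cR(\eps)\subseteq\cR(\cP)$ by Lemma~\ref{lem:basic}. Theorem~\ref{thm:structure} gives (a).

By \eqref{eq:split}, each vector of an orthonormal basis contained in $\cR(\eps)$ lies in $E_j$ or in $E_j^\perp$. Such a basis therefore consists of an orthonormal basis of each $E_j$ and of unit vectors on the finitely many lines. Applying this to $e_1,\dots,e_d$ and to the rows of $Q\in\cG_\eps(\cM^{\rm mi})$ gives (b).
\end{proof}

Part (a) applies even when only one shock is mean independent of the others and the rest are arbitrarily dependent. Unless it lies in a spherical subspace, that shock is one of finitely many candidates.

The argument for (b), with $\cP=\{f_T\}$, gives an exact condition for a single tensor of any order. It needs no further moments.

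\begin{cor}\label{cor:tensor}
Let $T\in\cV^{\rm mi}$. Then $\cG_T(\cV^{\rm mi})$ is finite if and only if $x_i\partial_jf_T-x_j\partial_if_T$ is a nonzero polynomial for all $i\neq j$.
\end{cor}

\begin{rem}
Theorem~\ref{thm:mi} remains true when exogeneity and sphericity are both conditional on a $\sigma$-field $\mathcal F$, such as the past of a structural VAR. Take for $\cP$ the forms $\E[W(x'\eps)^r]$, where $W$ is $\mathcal F$-measurable and $0\le W\le1$. The measure $\nu(B)=\E[W\mathbf 1\{\eps\in B\}]$ is dominated by the law $\mu$ of $\eps$. If a positive measure $\tilde\nu$ has the moments of $\nu$, then $\mu-\nu+\tilde\nu$ has the moments of $\mu$, so $\tilde\nu=\nu$. The proof is otherwise unchanged.
\end{rem}

\subsection{Counting and computing the directions}

\begin{thm}\label{thm:count}
For every form $f$ of degree $r\ge3$ on $\R^d$, the set $\cR(f)$ is a union of at most $r^2d^2$ subspaces. For fixed $r$ and rational coefficients, these subspaces can be computed exactly in randomized polynomial time.
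\end{thm}

The order $d^2$ cannot be lowered. The form $\sum_ix_i^4$ has no spherical subspace, and the $d^2$ directions $e_i$ and $e_i\pm e_j$ belong to $\cR(f)$. In contrast, the same form has $(3^d-1)/2$ real eigenvectors, which are the candidates under pairwise mean independence.

The proof uses the Hessian $H(x)=\nabla^2f(x)$. Differentiating the identity $u'\nabla f=0$ along $u^\perp$ shows that
\begin{equation}\label{eq:eigen}
\text{a nonzero }u\in\cR(f)\text{ is an eigenvector of }H(x)\text{ for every }x\perp u .
\end{equation}
We construct two kinds of candidates.

\smallskip
\noindent\emph{Polynomial eigenvalues.} Call a polynomial $q$ a polynomial eigenvalue if $\det(q(x)I-H(x))\equiv0$. There are at most $d$ of them, and their degree is at most $r-2$ because $|q(x)|\le\|H(x)\|$. For any polynomial $q$, the subspace
\[
W_q=\{u:\ u'\nabla f(x)=q(x)\,u'x\text{ for all }x\}
\]
is contained in $\cR(f)$. Every spherical subspace $E$ lies in $W_q$ for a polynomial eigenvalue $q$. Indeed, $f$ is then a polynomial in $|P_Ex|^2$ and $P_{E^\perp}x$, so $P_E\nabla f=q\,P_Ex$ for some polynomial $q$. For each $x$, a nonzero $u\in E\cap x^\perp$ then satisfies $H(x)u=q(x)u$.

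\smallskip
\noindent\emph{A discriminant.} Let $s$ be the largest number of distinct eigenvalues of $H(x)$ over $x\in\R^d$, and put
\[
\Delta_1(x)=\det\big(\operatorname{tr}H(x)^{i+j}\big)_{0\le i,j<s}.
\]
This is the Gram determinant of $I,H(x),\dots,H(x)^{s-1}$. It is nonnegative, it is positive exactly where there are $s$ distinct eigenvalues, and its degree is at most $(r-2)d(d-1)$. Near a point with $\Delta_1>0$ the eigenvalues have constant multiplicities, and they and their eigenprojections are analytic.

Write $f=f_T$ and $u^{ij}=u_ie_j-u_je_i$. The vectors $u^{ij}$ span $u^\perp$ when $u\ne0$. Hence
\[
\Phi(u)=\sum_{i_1,j_1,\dots,i_{r-1},j_{r-1}}T\big(u,u^{i_1j_1},\dots,u^{i_{r-1}j_{r-1}}\big)^2
\]
is a nonnegative form of degree $2r$ whose real zero set is $\cR(f)$. Let $\Pi=\Pi(x,\lambda)$ be the adjugate of $\lambda I-H(x)$, and put
\[
\Psi(x,\lambda)=|\Pi x|^2+\sum_{j=1}^d\Phi(\Pi e_j).
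\]
If $\lambda$ is a multiple eigenvalue of $H(x)$, then $\Pi=0$. If it is simple with unit eigenvector $w$, then $\Pi$ is a nonzero multiple of $ww'$. So, for an eigenvalue $\lambda$,
\begin{equation}\label{eq:psi}
\Psi(x,\lambda)>0\iff\lambda\text{ is simple and }w\notin\cR(f)\cap x^\perp .
\end{equation}
Let $k$ be the largest number of eigenvalues with $\Psi>0$ over $x\in\R^d$. Let $\Delta_2(x)$ be the $k$th elementary symmetric function of the values of $\Psi(x,\cdot)$ at the $d$ eigenvalues of $H(x)$. Up to sign it is a coefficient of the characteristic polynomial of the matrix $\Psi(x,H(x))$, so it is a polynomial in $x$. It is nonnegative, and positive exactly where the maximum $k$ is attained. The eigenvalues are $O(|x|^{r-2})$, so its degree is at most $2r(r-2)d(d-1)$. Thus $\Delta=\Delta_1\Delta_2$ is a nonzero, nonnegative polynomial with
\begin{equation}\label{eq:degree}
\deg\Delta\le(2r+1)(r-2)\,d(d-1).
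\end{equation}

\begin{lem}\label{lem:dichotomy}
Let $u\in\cR(f)$ be a unit vector. Then $\Delta$ vanishes on $u^\perp$, or $u\in W_q$ for a polynomial eigenvalue $q$.
\end{lem}
\begin{proof}
Suppose that $\Delta(x_0)>0$ for some $x_0\perp u$. By \eqref{eq:eigen} and continuity, there is an analytic eigenvalue $\lambda(x)$ near $x_0$ such that $H(x)u=\lambda(x)u$ for all $x\in u^\perp$ near $x_0$.

Suppose first that $\lambda$ is simple. By \eqref{eq:psi}, $\Psi(x_0,\lambda(x_0))=0$. The $k$ eigenvalues with $\Psi>0$ at $x_0$ keep this property nearby, and $k$ is maximal. Hence $\Psi(x,\lambda(x))=0$ near $x_0$. So the unit eigenvector $w(x)$, chosen continuously with $w(x_0)=u$, lies in $\cR(f)\cap x^\perp$. For $x\notin u^\perp$ it differs from $\pm u$. Thus $\R u$ is a limit of other lines in $\cR(f)$. By Theorem~\ref{thm:structure}, $u$ lies in a spherical subspace, and hence in some $W_q$.

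Suppose now that $\lambda$ is multiple, with eigenprojection $P(x)$. We use the fact, familiar for Codazzi tensors (Derdzi\'nski, 1981), that $\lambda$ is constant along its eigenspace. To check it, differentiate $(H-\lambda I)P=0$ in a direction $y$ and multiply by $P$ on the left. This gives
\[
\nabla^3f(y,v,w)=(\partial_y\lambda)\,v'w\qquad\text{for $v,w$ in the eigenspace.}
\]
For a unit vector $v$ in the eigenspace, choose another such vector $w\perp v$. Then
\[
\partial_v\lambda=\nabla^3f(v,w,w)=\nabla^3f(w,v,w)=0 .
\]
It follows that the function $c(x)=u'\nabla f(x)-\lambda(x)u'x$ satisfies
\[
\partial_vc=u'(H-\lambda I)v-(\partial_v\lambda)\,u'x=0
\]
for every $v$ in the eigenspace. So $c$ is constant along the trajectories of the vector field $P(x)u$. This field equals $u$ on $u^\perp$, so the trajectories that start in $u^\perp$ fill a neighborhood of $x_0$. Since $c=0$ on $u^\perp$, we get $c=0$ near $x_0$.

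Finally, $u'\nabla f(x)=q(x)\,u'x$ for a polynomial $q$, because $u\in\cR(f)$. We have shown that $q=\lambda$ near $x_0$. Hence $q$ is a polynomial eigenvalue and $u\in W_q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
A nonnegative polynomial that vanishes on $u^\perp$ is divisible by $(u'x)^2$. By \eqref{eq:degree} and Lemma~\ref{lem:dichotomy}, $\cR(f)$ is the union of at most $d$ subspaces $W_q$ and at most $(2r+1)(r-2)\binom d2$ lines. The total is at most $r^2d^2$.

For the computation, draw $a,b$ uniformly from $\{1,\dots,N\}^d$. We require that $\Delta(a)\neq0$. For each real linear factor, written as $\Delta=(u'x)^mR$ with $R\not\equiv0$ on $u^\perp$, we also require that $u'b\ne0$ and that $R$ does not vanish at the point where the line $a+tb$ meets $u^\perp$. These conditions are the non-vanishing of polynomially many nonzero polynomials in $(a,b)$, of polynomially bounded degree. By the Schwartz--Zippel lemma they hold with probability at least $1/2$ for some $N$ polynomial in $d$. Assume that they do.

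The numbers $s$ and $k$ are then the ranks of $(\operatorname{tr}H(a)^{i+j})_{0\le i,j<d}$ and of $\Psi(a,H(a))$. Once they are known, $\Delta$ can be evaluated at rational points by determinants of polynomial size.

The linear factors are found by restriction to a line, as in black box factorization (Kaltofen and Trager, 1990). Compute $\Delta(a+tb)$ and $\delta(t)=\nabla\Delta(a+tb)$ by interpolating the bivariate polynomials $\Delta(a+tb+ze_i)$. A factor $(u'x)^m$ gives a real root $t_0$ of $\Delta(a+tb)$ of multiplicity exactly $m$, and
\[
\delta^{(m-1)}(t_0)=m!\,(u'b)^{m-1}R(a+t_0b)\,u .
\]
So we form this vector at each real root, and keep it if it is nonzero and $\Phi$ vanishes on it.

A polynomial eigenvalue agrees near $a$ with one of the analytic eigenvalues. An analytic eigenvalue of multiplicity $m$ is a simple root of $\partial_\lambda^{m-1}\det(\lambda I-H(x))$. Its Taylor polynomial $q$ of degree $r-2$ at $a$ has $O(d^{r-2})$ coefficients and is obtained by implicit differentiation. We compute $W_q$ for each of these at most $d$ polynomials by solving a linear system.

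Each of these calculations takes place in the field generated by one root of a rational polynomial of polynomial degree and bit size, so it takes polynomial time. Every output is contained in $\cR(f)$, and by Lemma~\ref{lem:dichotomy} the outputs cover $\cR(f)$. Repetition reduces the probability of an incomplete list.
\end{proof}

\subsection{Limits of the result}

The next result shows that the conclusion of Theorem~\ref{thm:mi} cannot be strengthened, and that neither of its hypotheses can be dropped.

\begin{prop}\label{prop:limits}
\begin{itemize}
\item[(a)] Every finite union of lines equals $\cR(\eps)$ for some sub-Gaussian $\eps$ with mean zero and identity covariance.
\item[(b)] Let $d\ge3$ and let $\mathcal C\subset\rO(d)$ be a semialgebraic curve. There is such an $\eps$, with no spherical subspace, for which
\[
\E\big((Q\eps)_i\mid(Q\eps)_j,\ j\in S\big)=0\qquad\text{whenever }Q\in\mathcal C,\ |S|\le d-2,\ i\notin S .
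\]
\item[(c)] For $d=2$ there is a non-spherical $\eps\in\cM^{\rm mi}$, with all moments finite, such that $\cG_\eps(\cM^{\rm mi})$ contains all small rotations.
\end{itemize}
\end{prop}
\begin{proof}
Let $p$ be a nonzero form and let $a_1,\dots,a_d$ be a basis with no two vectors orthogonal. Put
\[
F(x)=|x|^4p(x)^2\Big(1+\sum_{j=1}^d(a_j'x)^{2j}\Big),\qquad
\phi(x)=e^{-|x|^2/2}+\delta F(x)e^{-|x|^2/4}.
\]
The inverse Fourier transform of $F(x)e^{-|x|^2/4}$ is a real polynomial times $e^{-|y|^2}$, and $F=O(|x|^4)$ at the origin. So for small $\delta>0$, $\phi$ is the characteristic function of a sub-Gaussian $\eps$ with mean zero and identity covariance.

By Lemma~\ref{lem:basic}(a), $u\in\cR(\eps)$ if and only if $\partial_u$ of each homogeneous part of $F$ vanishes on $u^\perp$. This holds if $p\equiv0$ on $u^\perp$. If $p\not\equiv0$ on $u^\perp$, it forces $\partial_u(a_j'x)^{2j}=0$ on $u^\perp$ for all $j$. Then $u$ is orthogonal or parallel to each $a_j$, which is impossible for $u\ne0$. Hence the exogenous directions correspond exactly to the real linear factors of $p$. Taking $p$ to be a product of linear forms gives (a).

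For (b), consider the spans of $d-2$ rows of $Q$, for $Q\in\mathcal C$. Their union is a semialgebraic cone of dimension at most $d-1$, so some nonzero form $p$ vanishes on it. On this cone $\nabla\phi(x)$ is parallel to $x$, which gives the stated conditional means. There is no spherical subspace, because $\cR(\eps)$ is a finite union of lines.

For (c), let $h\not\equiv0$ be real, smooth and even, with compact support in a narrow double cone around the diagonal and away from the origin. Let $g$ be its inverse Fourier transform. The function $\sup_{|z|\ge|y|}|g(z)|$ decreases rapidly; normalize it to a radial density $g_0$. For small $\delta>0$, $g_0+\delta g$ is a density with the same moments as $g_0$. Its characteristic function is a radial function plus $\delta h$. It is not radial, but every $u$ for which $u^\perp$ misses the support of $h$ is exogenous. Rescaling to unit variance gives (c).
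\end{proof}

Ribot, Seigal and Zwiernik (2025b) leave open which pairwise mean independent laws are identified from all their cumulants. Part (b) shows that there the failures cannot be described by spherical symmetry, even locally.

\section{Identification up to sign and permutation}\label{sec:sp}

By Proposition~\ref{prop:limits}(a), mean independence alone puts no constraint on the finite ambiguity. The models in this section do.

\subsection{A common scalar variance}

\begin{thm}\label{thm:scalar}
Consider the model \eqref{eq:model} with $\eps=\tau\eta\in\cM^{\rm sc}$.
\begin{itemize}
\item[(a)] If $d\ge3$, then $\cG_\eps(\cM^{\rm sc})=\SP(d)$ if and only if at most one component of $\eta$ is Gaussian.
\item[(b)] If $d=2$ and at most one component of $\eta$ is Gaussian, then every $Q\in\cG_\eps(\cM^{\rm sc})$ is a signed permutation or has all entries equal to $\pm1/\sqrt2$.
\end{itemize}
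\end{thm}

The law of $\tau$ is unknown and may differ between two representations, so it cannot simply be cancelled. The proof first uses exogenous directions to split $Q$ into blocks, and then uses the blocks to identify $\tau$. It rests on two lemmas.

\begin{lem}\label{lem:cancel}
Let $\tau>0$ have finite variance, let $a\in\{0,1\}$, and let $g:(0,\infty)\to\mathbb C$ be continuous with $|g(s)|\le C\min(1,s)$. If $\E[\tau^ag(\tau s)]=0$ for all $s>0$, then $g=0$. In particular, $\cR(\tau\eta)\subseteq\cR(\eta)$.
\end{lem}
\begin{proof}
The Mellin transform $\hat g(z)=\int_0^\infty g(s)s^{-z-1}\,ds$ is analytic for $0<\operatorname{Re}z<1$. By Fubini's theorem, $\E[\tau^{a+z}]\,\hat g(z)=0$. The first factor is positive for real $z$, so $\hat g\equiv0$ and $g=0$.

For the last claim, let $u\in\cR(\tau\eta)$ and $x\perp u$. Apply the first claim with $a=1$ and $g(s)=\E[u'\eta\,e^{\ii sx'\eta}]$, and use Lemma~\ref{lem:basic}(a).
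\end{proof}

The second lemma is a classical fact about constant regression (Kagan, Linnik and Rao, 1973, Chapter 5). We include its short proof. Let $K_i$ be the logarithm of the characteristic function of $\eta_i$, defined near the origin.

\begin{lem}\label{lem:regression}
Let $u\in\cR(\eta)$, and let $i\ne j$ satisfy $u_iu_j\ne0$. Then
\begin{equation}\label{eq:K}
K_i''(t_i)=K_j''(t_j)\qquad\text{for all small }t\perp u .
\end{equation}
Hence $\eta_i$ is Gaussian if and only if $\eta_j$ is. If $u$ has at least three nonzero entries, then both are Gaussian.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:basic}(a), $\sum_lu_lK_l'(t_l)=0$ for small $t\perp u$. Differentiating along $u_je_i-u_ie_j$ gives \eqref{eq:K}. A component is Gaussian if and only if its $K''$ is constant near the origin, since the Gaussian law is determined by its moments. If $u$ has a third nonzero entry, then $t_i$ and $t_j$ vary independently in \eqref{eq:K}, so both sides are constant.
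\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scalar}]
Two Gaussian components of $\eta$ can be rotated freely, which gives necessity in (a). Assume from now on that at most one is Gaussian, and let $Q\eps\eqd\tilde\tau\tilde\eta$ be a second representation. Both $\eps$ and $Q\eps$ are mean independent. By Lemma~\ref{lem:cancel}, the rows of $Q$ lie in $\cR(\eta)$ and its columns lie in $\cR(\tilde\eta)$. Call $Q$ decomposable if it is block diagonal with two square blocks after permuting rows and columns. Otherwise the bipartite graph of its nonzero entries is connected.

\emph{Step 1: if $d\ge3$, then $Q$ is decomposable.} Suppose that it is not. We claim that some row or column has at least three nonzero entries. If not, a row with one nonzero entry gives a $1\times1$ block. A row with support $\{i,j\}$ shares column $i$ with a second row, which by orthogonality also has support $\{i,j\}$, and this gives a $2\times2$ block.

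If a row has three nonzero entries, then some $\eta_i$ is Gaussian by Lemma~\ref{lem:regression}. By the same lemma and connectedness all of them are, a contradiction. If a column has three nonzero entries, then $\tilde\eta$ is Gaussian in the same way. Then $\eps$ is spherical, so $(1,\dots,1)'\in\cR(\eps)\subseteq\cR(\eta)$. Again $\eta$ is Gaussian, a contradiction.

\emph{Step 2: if $Q$ is decomposable, then $Q\in\SP(d)$.} We adapt an idea of Kotlarski (1967). After relabeling, the blocks are indexed by sets $I$ and $J$, so that $|(Q\eps)_I|=|\eps_I|$ and $|(Q\eps)_J|=|\eps_J|$. Let $m(z)=\E\tau^z$ and $\tilde m(z)=\E\tilde\tau^z$. For $z,w>0$ with $z+w\le2$, computing in each of the two representations gives
\[
\frac{m(z+w)}{m(z)m(w)}=\frac{\E|\eps_I|^z|\eps_J|^w}{\E|\eps_I|^z\;\E|\eps_J|^w}=\frac{\tilde m(z+w)}{\tilde m(z)\tilde m(w)} .
\]
So $c=m/\tilde m$ is positive and continuous on $(0,2]$, with $c(z+w)=c(z)c(w)$ and $c(2)=1$. Hence $c\equiv1$, and $\tau\eqd\tilde\tau$. Now apply Lemma~\ref{lem:cancel} with $a=0$ and $g(s)=\E e^{\ii sx'Q\eta}-\E e^{\ii sx'\tilde\eta}$. It gives $Q\eta\eqd\tilde\eta$. Thus $Q\eta$ has independent components, and $Q\in\SP(d)$ by Comon's theorem. This proves (a).

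\emph{Step 3: the case $d=2$.} If $Q\notin\SP(2)$, its rows are $(u_1,u_2)$ and $\pm(-u_2,u_1)$ with $u_1u_2\ne0$. By \eqref{eq:K}, for small $s$,
\[
K_1''(u_2s)=K_2''(-u_1s),\qquad K_1''(u_1s)=K_2''(u_2s).
\]
Therefore $K_1''(t)=K_1''(-\rho t)$ near the origin, with $\rho=u_1^2/u_2^2$. If $\rho\neq1$, iteration and continuity at the origin make $K_1''$ constant. Then both components are Gaussian, a contradiction. So $\rho=1$, which proves (b).
\end{proof}

\begin{ex}
The exception in (b) occurs. Let $\eps_1,\eps_2$ be independent Laplace variables with unit variance, and let $y=(x_1+x_2,\,x_1-x_2)'/\sqrt2$. Their joint density is proportional to
\[
e^{-\sqrt2(|x_1|+|x_2|)}=e^{-2\max(|y_1|,|y_2|)}=\int_0^\infty2e^{-2s}\,\mathbf 1\{|y_1|\le s,\ |y_2|\le s\}\,ds .
\]
So the rotated pair consists of two independent uniform variables multiplied by a common Gamma scale. By (a), adding a third independent shock removes the ambiguity.
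\end{ex}

\subsection{Reflectionally invariant tensors and laws}

For a unit vector $u$, let $s_u=I-2uu'$. Let $\Gamma$ be the closed group of all orthogonal symmetries of a tensor $T\in\cV^{\rm refl}$ or of a law $\eps\in\cM^{\rm refl}$. Call $u$ a \emph{root} if $s_u\in\Gamma$. The vectors $\pm e_i$ are roots, and $\Gamma$ maps roots to roots. The identified set, $\cG_T(\cV^{\rm refl})$ or $\cG_\eps(\cM^{\rm refl})$, consists of the orthogonal matrices whose rows are roots. We denote it by $\cG$, and we put $\varphi=(1+\sqrt5)/2$.

\begin{thm}\label{thm:coxeter}
Let $\Gamma\subseteq\rO(d)$ be a closed subgroup that contains every $s_{e_i}$, and let $\cG$ be the set of orthogonal matrices whose rows are roots. The following are equivalent.
\begin{itemize}
\item[(a)] $\cG=\SP(d)$.
\item[(b)] The only roots are the $\pm e_i$.
\item[(c)] None of the following vectors is a root, for distinct indices $i,j,k,l$ and integers $m\ge2$:
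\begin{equation}\label{eq:list}
\cos\tfrac{\pi}{2m}\,e_i+\sin\tfrac{\pi}{2m}\,e_j,\qquad
\tfrac12(\varphi e_i+e_j+\varphi^{-1}e_k),\qquad
\tfrac12(e_i+e_j+e_k+e_l).
\end{equation}
\end{itemize}
\end{thm}

Together with the coordinate vectors in their support, the vectors in \eqref{eq:list} generate the dihedral, icosahedral and $D_4$ root systems. No moments of $\eps$ beyond the second are needed.

\begin{proof}
Clearly (b) implies (a). Suppose that (c) fails for a vector $u$. The rows $s_ue_1,\dots,s_ue_d$ of $s_u$ are roots, so $s_u\in\cG$. This matrix is not a signed permutation unless $u=(e_i+e_j)/\sqrt2$. In that case both $(e_i\pm e_j)/\sqrt2$ are roots, and with the remaining $e_l$ they form an element of $\cG\setminus\SP(d)$. So (a) implies (c).

Suppose that (b) fails. Among the roots other than the $\pm e_i$, choose $u$ with support $B$ of minimal size. Changing signs, we may assume that $u_i>0$ for $i\in B$.

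If $|B|=2$, the reflections with roots in $\R^B$ generate a subgroup of $\rO(2)$ whose closure is $\rO(2)$ or dihedral. The roots in this plane are therefore all unit vectors, or those at the multiples of some angle $\pi/N$ from an axis. In the second case $N$ is even, because both axes are roots, and $N\ge4$. In both cases a vector of the first type in \eqref{eq:list} is a root.

Let $|B|\ge3$. We claim that $\R^B$ contains only finitely many roots. Otherwise it contains pairs of roots at arbitrarily small angles $\theta>0$. Each pair generates roots that are $\theta$-dense in the unit circle of its plane. By compactness and since $\Gamma$ is closed, there is a plane $L\subseteq\R^B$ all of whose unit vectors are roots. A unit vector of $L$ orthogonal to a given $e_i$, $i\in B$, has support smaller than $B$, so it is some $\pm e_j$. For the same reason, a unit vector of $L$ orthogonal to $e_j$ is some $\pm e_l$. Then $L$ contains roots with support of size two, contrary to minimality.

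The roots in $\R^B$ thus generate a finite reflection group of rank $|B|\ge3$. It is irreducible, because $u$ is orthogonal to no $e_i$ with $i\in B$. In such a group the product of two reflections has order at most five. This follows from Coxeter's classification, since any two reflections lie in a parabolic subgroup of rank at most two (Humphreys, 1990, Chapters 1 and 2). Hence each $u_i$, $i\in B$, is the cosine of $\pi/3$, $\pi/4$, $\pi/5$ or $2\pi/5$.

If $u_i=1/\sqrt2$, then the root $s_ue_i=e_i-\sqrt2\,u$ has support $B\setminus\{i\}$, contrary to minimality. So each $u_i^2$ equals $1/4$ or $(3\pm\sqrt5)/8$. Since $\sum_iu_i^2=1$ is rational, the two irrational values occur equally often, say $n$ times each. If $1/4$ occurs $n'$ times, then $n'+3n=4$. The solutions $(n',n)=(1,1)$ and $(4,0)$ are the second and third vectors in \eqref{eq:list}. So (c) implies (b).
\end{proof}

For tensors, condition (c) replaces the sufficient condition in Theorem~5.10 of Mesters and Zwiernik (2024) by a necessary and sufficient one. Combined with Theorem~\ref{thm:count}, it also shows that identification and tractability coincide in this model.

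\begin{cor}
Fix an even $r\ge4$. There is a randomized polynomial time algorithm with the following property. Its input is a rational tensor $Q\bullet T$, where $Q\in\rO(d)$ and $T\in\cV^{\rm refl}$ are unknown. Whenever $\cG_T(\cV^{\rm refl})=\SP(d)$, it returns the lines spanned by the columns of $Q$.
\end{cor}
\begin{proof}
By (b), the roots of the input are the columns of $Q$ up to sign. In particular the input has no spherical subspace, so Theorem~\ref{thm:count} returns a list of lines, and this list includes all roots. Keep the lines whose reflection preserves the input.
\end{proof}

\subsection{Component-specific variances}

\begin{thm}\label{thm:vector}
Consider the model \eqref{eq:model} with $\eps=\tau\odot\eta\in\cM^{\rm vec}$, and suppose that its law is determined by its moments. Let $S$ be the set of $i$ for which all odd moments of $\eps_i$ vanish. Then $\cG_\eps(\cM^{\rm vec})=\SP(d)$ if and only if the law of $\eps$ is not invariant under $s_u$ for any $u$ in \eqref{eq:list} with indices in $S$.
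\end{thm}
\begin{proof}
All moments of $\tau$ and $\eta$ are finite, and for every multi-index $\alpha$,
\begin{equation}\label{eq:factor}
\E\eps^\alpha=\E\tau^\alpha\prod_i\E\eta_i^{\alpha_i}.
\end{equation}
Reversing the sign of $\eps_i$ for $i\in S$ therefore preserves all moments, and hence the law. So Theorem~\ref{thm:coxeter} applies, on $\R^S$, to the group $\Gamma$ of symmetries of the law that lie in $\rO(\R^S)$. It suffices to show that $Q\in\cG_\eps(\cM^{\rm vec})$ if and only if, up to signs and order, the rows of $Q$ are the $e_i$ with $i\notin S$ together with roots of $\Gamma$.

Let $\tilde\eps=Q\eps\in\cM^{\rm vec}$, and let $q_j$ be the rows of $Q$. Let $k\ge3$ be the least odd order at which some component of $\eps$ or $\tilde\eps$ has a nonzero moment, if there is one. A monomial of degree $k$ has an odd exponent. By \eqref{eq:factor}, both moment tensors of order $k$ are diagonal:
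\[
\sum_i\E\eps_i^k\,x_i^k=\sum_j\E\tilde\eps_j^k\,(q_j'x)^k .
\]
At a generic $x$, the nonzero eigenvalues of the Hessian of either side are distinct. Comparing eigenvectors shows that the $e_i$ with $\E\eps_i^k\ne0$ coincide, up to sign, with the $q_j$ with $\E\tilde\eps_j^k\ne0$. Delete these components. The remaining subvectors are again of product form and related by an orthogonal matrix, so we can repeat the argument. At the end, the remaining rows span $\R^S$ and their components have no nonzero odd moments. These rows are roots, by the first paragraph applied to $\tilde\eps$.

Conversely, let $Q$ fix $e_i$ for $i\notin S$ and let its other rows be roots of $\Gamma$. Put $\zeta=(Q\eps)_S$, and let $\sigma$ be a vector of independent random signs, independent of $(\tau,\eta)$. Set
\[
\tilde\tau=\big((|\zeta_j|)_{j\in S},\,\tau_{S^c}\big),\qquad\tilde\eta=(\sigma,\eta_{S^c}).
\]
These are independent, since $\tilde\tau$ is a function of $(\tau,\eta_S)$. The law of $Q\eps$ is invariant under sign changes of the coordinates in $S$, so $Q\eps\eqd\tilde\tau\odot\tilde\eta$.
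\end{proof}

\begin{rem}
Let the $\eta_i$ be identically distributed, symmetric and non-Gaussian, and let $\eps=\tau\eta$ with a scalar $\tau$ and $d\ge3$. Then $(e_1+e_2)/\sqrt2$ is a root. So reflectional invariance does not give identification at any order, and neither does mean independence. By Theorem~\ref{thm:scalar}, $A$ is nevertheless identified in the scalar model.
\end{rem}

\subsection{Scale elliptical components}

In this model convexity removes all the finite obstructions. The inequality below is the Schur convexity of Gaussian scale mixtures (see Eskenazis, Nayar and Tkocz, 2018).

\begin{thm}\label{thm:ell}
Consider the model \eqref{eq:model} with $\eps=\tau\odot U\in\cM^{\rm ell}$. Then $\cG_\eps(\cM^{\rm ell})=\SP(d)$ if and only if $\mathbb P(\tau_i^2\ne\tau_j^2)>0$ for all $i\ne j$.
\end{thm}
\begin{proof}
We may take $\tau_i\ge0$, since $U$ is sign symmetric. If $\tau_i=\tau_j$ almost surely, then $(\eps_i,\eps_j)$ is a spherical pair and can be rotated freely.

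For the converse, let $R\sim\chi_d$ be independent of $(\tau,U)$, so that $RU$ is standard Gaussian. Then
\[
\phi(x):=\E e^{\ii Rx'\eps}=\E\exp\Big(-\tfrac12\sum_i\tau_i^2x_i^2\Big).
\]
Let $Q\in\cG_\eps(\cM^{\rm ell})$ have rows $q_j$. The matrix $(Q_{ji}^2)$ is doubly stochastic, so Jensen's inequality gives
\[
\sum_j\phi(q_j)\le\sum_j\sum_iQ_{ji}^2\,\E e^{-\tau_i^2/2}=\sum_i\phi(e_i).
\]
The same argument for $Q\eps$ and $Q'$ gives the reverse inequality. By strict convexity, the $\tau_i^2$ with $i$ in the support of any one row agree almost surely. Hence each row has a single nonzero entry.
\end{proof}

\section{Conclusion}

We have given necessary and sufficient conditions for identification in the main non-independent component models. Under mean independence, and for laws determined by their moments, the only source of a continuum of solutions is a spherical pair. The candidates supplied by a moment tensor are few and can be listed efficiently. Under a common scalar volatility with $d\ge3$, Comon's condition survives unchanged. With sign symmetry or component-specific volatilities, the remaining failures are the symmetries in \eqref{eq:list}.

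Several questions remain. We have not classified the bivariate laws that realize the exception in Theorem~\ref{thm:scalar}(b). For a general mean independent tensor, Theorem~\ref{thm:count} lists the candidate shocks, but we do not know whether an orthonormal basis can always be selected from the list in polynomial time. Finally, our results concern population laws and exact tensors. Estimation rates under these conditions, where the usual rank conditions need not hold, are left open.

\end{document}
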